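\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\mathbin{\Box}}

\begin{document}
\title{Additive convolutions with several states:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all convolutions of non-commutative joint distributions equipped with any finite number of states. A convolution means an associative operation which has $\delta_0$ as its unit and commutes with linear changes of variables. We do not assume commutativity, continuity, a moment-cumulant formula, or compatibility with products of variables. Each state turns out to be of one of five kinds: free, tensor, conditionally Gaussian, conditionally Bose or conditionally Fermi. We find the exact conditions under which the states can be coupled and construct every resulting convolution. As an application, we solve Bo\.zejko's problem on deformed free convolutions, and its monotone counterpart, for transformations commuting with linear maps.
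\end{abstract}

\section{Introduction}

A notion of independence gives a rule for the distribution of a sum, and its cumulants and limit theorems are derived from that rule. It is therefore a basic question of non-commutative probability which rules exist.

For one state, Speicher \cite{Sp}, Ben Ghorbal and Sch\"urmann \cite{BGS} and Muraki \cite{Mu1,Mu2} answered this question for products which are natural under all algebra homomorphisms. There are five: tensor, free, Boolean, monotone and anti-monotone. Two classes of examples lie outside their theorem. The first uses several states. It includes the conditionally (c- for short) free product \cite{BLS}, Hasebe's c-monotone product \cite{H1} and his three-state product \cite{H2}. Manzel and Sch\"urmann \cite{MS} set up a general theory of such products, but we know of no classification. The second class consists of deformed convolutions, such as the $t$-free and Fermi convolutions \cite{BW1,BW2,KW,O1,O2} and their monotone analogues \cite{H1}. Their multivariate versions are not natural under homomorphisms, but they do commute with linear changes of variables.

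The purpose of this paper is to classify both classes at once. We keep only positivity, associativity and naturality under linear maps, and we allow any finite number $d$ of states. The answer is Theorem \ref{main}. It shows that the c-free and c-monotone convolutions belong to an infinite-dimensional family, governed by an inequality between L\'evy measures. It also gives convolutions of a different nature, among them a conditionally classical convolution of pairs of probability measures.

In Section \ref{weights} we show that every convolution is given by weights on partitions, and that the weights of partitions with two blocks determine all the others. In Section \ref{three} we derive relations from partitions with three blocks. In Section \ref{nec} we combine them with positivity to obtain the list, and in Section \ref{constr} we construct each member of the list. Section \ref{boz} treats the problem of Bo\.zejko recorded in \cite{H1}: to find the maps $T$ whose graph is closed under the c-free convolution.

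Several of our tools have precedents. Expansions in Boolean cumulants and their composition appear in Jekel and Liu \cite{JL}. Muraki \cite{Mu2} used positivity to exclude wrongly ordered terms. The reduction of a universal product to weights of small partitions is used in \cite{GV}, building on \cite{MS}. What is not covered here is discussed in Section \ref{rem}.

\section{Preliminaries}

\subsection{Convolutions and products}
Let $S=\{1,\dots,d\}$. A \emph{law} of $k$ variables is a tuple $\mu=(\mu^s)_{s\in S}$ of states on $\comp\langle x_1,\dots,x_k\rangle$, where $x_i=x_i^*$. For a real $l\times k$ matrix $A$, let $A_*\mu$ be the law of $(\sum_jA_{ij}x_j)_{i\le l}$. The law of zero variables is $\delta_0$.

\begin{definition}
A \emph{convolution with $d$ states} is a family of associative operations $\conv$ on the laws of $k$ variables, $k\ge1$, with unit $\delta_0$ and with $A_*(\mu\conv\nu)=A_*\mu\conv A_*\nu$ for all $A$.
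\end{definition}

Given laws $\mu_1,\dots,\mu_N$ of separate families of variables, extend each by zeros to all the variables and convolve them in this order. We call the result $(\varphi^r)_{r\in S}$ their \emph{product}, and we say that the $i$-th family has \emph{colour} $i$. The product has marginals $\mu_i$, is associative, and commutes with linear maps in each colour. Conversely, a product with these properties gives a convolution by adding the variables. Thus every positive associative universal product with $d$ states gives a convolution.

\subsection{Boolean cumulants}
We realize a law by symmetric operators on pre-Hilbert spaces $H^s$ with unit vectors $\xi^s$. A variable has one component on each $H^s$. Inner products are linear in the second argument.

A \emph{label} is a pair $\ell=(s,\sigma)$ of a state $s\in S$ and an orientation $\sigma\in\{\pm\}$. We put $\tau\ell=(s,\tau\sigma)$. Let $H^{(s,+)}=(\xi^s)^\perp$, with projection $P$. A self-adjoint variable $x$ has a \emph{mean} $\varphi^s(x)$, a \emph{vector} $\eta^{(s,+)}(x)=Px\xi^s$ and a \emph{gauge} $x^{(s,+)}=PxP$. For the label $(s,-)$ we take the complex conjugate space, vector and gauge. Any choice of means, vectors and symmetric gauges on the spaces $H^{(s,+)}$ defines a law. The Boolean cumulants are the means and
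\[
B^\ell(x_n,\dots,x_1)=\ip{\eta^\ell(x_n)}{x^\ell_{n-1}\cdots x^\ell_2\,\eta^\ell(x_1)},\qquad n\ge2,
\]
extended multilinearly to complex combinations. Changing the orientation reverses the order of the arguments.

\subsection{L\'evy data}
A \emph{type} is a pair $y=(q,\ell)=(q,s,\sigma)$ with $q\in\real$. A \emph{L\'evy datum} $L=(\theta,m)$ consists of $\theta\in\real^S$ and a finite positive measure $m$ on the types, having all moments. Put
\[
L(1,\ell)=\theta_s,\qquad L(n,\ell)=\int q^{n-2}\,m(dq,\ell)\quad(n\ge2).
\]
We identify data with the same numbers $L(n,\ell)$, and we form differences on the level of these numbers. The inequality $m\ge m'$ means that $\int|h|^2d(m-m')\ge0$ on each label, for all polynomials $h$. By Hamburger's theorem, $m-m'$ then has the moments of a positive measure. The total mass is denoted by $|m|$. A pair $g=(q,\sigma)$ acts on data and on types by
\[
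(gL)(n,\ell)=q^nL(n,\sigma\ell),\qquad g(q',\ell)=(qq',\sigma\ell).
\]

\section{The classification}

A \emph{system of parameters} assigns to each $r\in S$ numbers $\lambda_r\in\real$, $\gamma_r\in\comp$ and two L\'evy data $L^r_j=(\theta^r_j,m^r_j)$, $j=1,2$. We call $r$ \emph{inert} if $m^r_1=m^r_2=0$, and in that case we require $\lambda_r=\gamma_r=0$. For $y=(q,s,\sigma)$ we put
\[
L_j[y]=(q,\sigma)L^s_j,\qquad N^r_y=L^r_1-L_1[y],\qquad D^r=L^r_1-L^r_2 .
\]
Section \ref{three} defines the parameters of a convolution as certain mixed moments.

\begin{theorem}\label{main}
The convolutions with $d$ states correspond bijectively to the systems of parameters in which every $r\in S$ is of one of the following kinds.
\begin{itemize}
\item[\rm(F)] \emph{Free.} $\lambda_r=0$, $m^r_1\ge|\gamma_r|\delta_{(0,r,+)}$, and for $(m^r_1+m^r_2)$-almost every $y=(q,s,\sigma)$:
\begin{itemize}
\item[\rm(F1)] if $q\ne0$, then $\lambda_s=0$ and $\gamma_s\in\real$;
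\item[\rm(F2)] $L^r_1-L_1[y]=L^r_2-L_2[y]$;
\item[\rm(F3)] the measure part of $N^r_y$ is $\ge|\gamma_s|q^2\delta_{(0,s,\sigma)}$.
\end{itemize}
\item[\rm(T)] \emph{Tensor.} $\lambda_r=1$, $\gamma_r>0$, $m^r_1=m^r_2=\gamma_r\delta_{(1,r,+)}$ and $\theta^r_1=\theta^r_2$.
\item[\rm(G)] \emph{Conditionally Gaussian.} $0<|\lambda_r|<1$, $\gamma_r=0$, $L^r_1=L^r_2$, and $m^r_1$ is concentrated on $\{q=0\}$.
\item[\rm(B)] \emph{Conditionally Bose.} $\lambda_r=1$ and $\gamma_r=0$. On $\{q\neq0\}$, each $m^r_j$ charges only inert states $s$ with $\theta^s_1=\theta^s_2$ and states $s$ of kind {\rm(T)}. On the latter it is a finite or countable sum of measures $\gamma_sq^2\delta_{(q,s,\sigma)}$, with repetitions allowed.
\item[\rm(A)] \emph{Conditionally Fermi.} $\lambda_r=-1$, $\gamma_r=0$ and $\theta^r_1=\theta^r_2$. Each $m^r_j$ is symmetric in $q$, and on $\{q\ne0\}$ it charges only inert states $s$ with $\theta^s_1=\theta^s_2$.
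\end{itemize}
\end{theorem}

\begin{example}
Let $\Delta_s=(\theta,\delta_{(1,s,+)})$, where $\theta$ is the $s$-th unit vector.

(1) For $d=1$, kind (F) with $\gamma=0$ and $L_1,L_2\in\{0,\Delta_1\}$ gives the Boolean, monotone, anti-monotone and free convolutions. The choice $L_1=L_2=t\Delta_1$ gives the $t$-free convolution, and $L_1=L_2=(1,0)$ gives the Fermi convolution. Kind (T) with $L_1=L_2=\Delta_1$ is the tensor convolution.

(2) Let $d=2$, with both states of kind (F) and $\gamma_r=0$. Then $L^r_1=L^r_2=\Delta_2$ gives the c-free convolution, and $L^r_1=0$, $L^r_2=\Delta_2$ gives the c-monotone one. For $d=3$, the choice $L^r_1=\Delta_3$, $L^r_2=\Delta_2$ gives the product of \cite{H2}.

(3) Let $d=2$ and $L^r_j=\Delta_2$, with the first state of kind (B) and the second of kind (T). Write the reciprocal Cauchy transform of a probability measure $\mu_i$ as $H_{\mu_i}(z)=z-a_i-\int(z-x)^{-1}\rho_i(dx)$. By Section \ref{env}, the convolution of $(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$ is $(\mu,\nu_1*\nu_2)$, where
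\[
H_\mu(z)=z-a_1-a_2-\int\frac{(\rho_1*\nu_2+\rho_2*\nu_1)(dx)}{z-x}.
\]
This is the conditionally classical convolution.
\end{example}

\section{The weights of a convolution}\label{weights}

We fix a convolution. Words $x_n\cdots x_1$ are read from right to left. A \emph{diagram} is a partition of $\{1,\dots,n\}$ whose blocks carry a colour and a label; a singleton has no orientation. A block is \emph{born} at its least point and \emph{dies} at its greatest point. A diagram is \emph{irreducible} if no proper initial interval is a union of blocks.

\begin{lemma}\label{expansion}
There are unique numbers $\beta^r(\pi)$, called weights, such that in every product
\begin{equation}\label{exp}
\varphi^r(x_n\cdots x_1)=\sum_\pi\beta^r(\pi)\prod_{V\in\pi}B^{\ell(V)}(x_V).
\end{equation}
The sum runs over the diagrams in which each block has the colour of its letters. A weight depends on the colours only through their order.
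\end{lemma}

\begin{proof}
Regard the left side as a function of the operators. It depends only on the joint law in each colour, and it is multilinear by naturality.

We first reduce to matrices. In each $H^s$, filter the cyclic subspace by word length. Let $P_0,\dots,P_n$ project onto the successive orthogonal differences, and put $P_{n+1}=1-\sum_{j\le n} P_j$. Each letter is a finite sum of symmetric pieces $P_jxP_j$ and $P_jxP_{j+1}+P_{j+1}xP_j$. Expand the moment accordingly. If one piece involves $P_{n+1}$, the other pieces miss one of the $n$ steps from level $0$ to level $n$. That piece then vanishes on the cyclic subspace of the chosen pieces. It can be replaced by $0$, so the term vanishes. We may therefore compress to levels $\le n$, which preserves the Boolean cumulants of order $\le n$.

On matrices of a fixed large size, the moment is invariant under the unitaries fixing $\xi^s$, separately for each state and colour. By the first fundamental theorem of invariant theory, it is a linear combination of products of means, Boolean cumulants with arguments in any order, and traces of products of gauges.

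Each such product has a \emph{test word}. For a cumulant in state $s$ whose letters act in the order $x_{i_1},\dots,x_{i_k}$, take $x_{i_j}=|e_j\rangle\langle e_{j-1}|$. Here $e_0=e_k=\xi^s$ and the other $e_j$ are new orthonormal vectors in $H^s$. For a trace, let $e_0=e_k$ be new as well. The moment of the test word is the coefficient of the given product. Hence the coefficients are unique and independent of the size. The letters of a trace vanish on the cyclic subspace, so traces have coefficient zero.

Finally, let a test word $w=w_1w_2$ have a nonzero moment. By the Cauchy--Schwarz inequality, so do $w_2^*w_2$ and $w_1w_1^*$. View the letters of one cumulant as the edges of a cycle through $\xi^s$. Nonzero cumulants are closed walks from $\xi^s$. Thus the edges in $w_2$ are connected to $\xi^s$ within $w_2$, and likewise for $w_1$. It follows that the edges in $w_2$ form an initial or a final segment of the cycle. As this holds for every cut of $w$, the sequence $i_1,\dots,i_k$ is monotone. The last assertion follows by deleting unused colours.
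\end{proof}

\begin{lemma}\label{rules}
\begin{itemize}
\item[\rm(a)] $\beta^r(\pi)=0$ unless the first block born has label $(r,+)$. If it has this label and dies before another block is born, it can be erased.
\item[\rm(b)] $\beta^r(\pi)=0$ if the second block is born before the first one dies and the two have the same colour.
\item[\rm(c)] Reversing the order of the points conjugates the weight. Hence {\rm(a)} and {\rm(b)} have analogues for the last blocks to die.
\item[\rm(d)] If the colours are grouped into consecutive classes, then
\begin{equation}\label{comp}
\beta^r(\pi)=\sum_\rho\beta^r(\rho)\prod_{X\in\rho}b_X(\pi|_X).
\end{equation}
Here $\rho$ is coloured by classes, and each $X\in\rho$ is a union of blocks of $\pi$ of its class. The number $b_X(\pi|_X)$ is the coefficient of $\pi|_X$ in the Boolean cumulant $B^{\ell(X)}$ of the product within that class. If $\pi|_X$ is irreducible and $\ell(X)=(s,+)$, it equals $\beta^s(\pi|_X)$. For $\ell(X)=(s,-)$, reverse all orientations and conjugate.
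\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega$ be the cyclic vector of $\varphi^r$. Since the product has the given marginals, a polynomial in one colour which kills $\xi^r$ also kills $\Omega$. Applying this to the beginning of a test word gives (a) and (b). Part (c) is $\varphi^r(w^*)=\overline{\varphi^r(w)}$. For (d), form the product within each class, apply (\ref{exp}) to the classes, and compare coefficients. A Boolean cumulant equals the moment plus products of moments of subintervals, and these products contain no irreducible diagram.
\end{proof}

\begin{lemma}\label{unique}
A convolution is determined by its weights of diagrams with two blocks.
\end{lemma}

\begin{proof}
Suppose that two convolutions have the same weights for fewer than $n$ blocks, where $n\ge3$. Fix a labelled partition with $n$ blocks, and consider the difference of its two weights as a function of the colouring. By (\ref{comp}), this difference is unchanged when the colours are grouped into two nonempty classes.

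Give all the blocks distinct colours. Interchanging two adjacent colours preserves at least one such grouping, since $n\ge3$. So the difference is the same for all non-constant colourings. If the second block is born before the first dies, give these two one colour and the rest another; both weights vanish by (b). Otherwise use (a). Constant colourings are determined by the marginals.
\end{proof}

\section{Relations from three blocks}\label{three}

For each label $\ell=(s,\sigma)$ take a new unit vector $e\perp\xi^s$ in $H^s$. Put $\alpha_\ell=|e\rangle\langle\xi^s|$ if $\sigma=+$, and $\alpha_\ell=|\xi^s\rangle\langle e|$ if $\sigma=-$. Let $p$ project onto the span of these vectors $e$. Up to reversal, the only nonzero cumulants are $B^\ell(\alpha_\ell^*,p,\dots,p,\alpha_\ell)=1$. So $\alpha_\ell$ opens a block, $p$ continues it, and $\alpha_\ell^*$ closes it.

Fix $r$, and take such variables in colours $1$ and $2$. Write $\alpha_j=\alpha_{j,(r,+)}$ and $Q_j=p_j$. In the GNS space of $\varphi^r$ put
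\[
u_\ell=\alpha_{1,\ell}\alpha_2\Omega,\qquad v_\ell=\alpha_{2,\ell}\alpha_1\Omega,\qquad u^r=u_{(r,+)},\qquad v^r=v_{(r,+)}.
\]
Let $F_\ell$ be the span of the words in $Q_1,Q_2$ applied to $u_\ell$. Define
\[
L^r_1(n,\ell)=\ip{u_\ell}{Q_1^{n-2}u_\ell},\qquad L^r_2(n,\ell)=\ip{v_\ell}{Q_2^{n-2}v_\ell},\qquad\gamma_r=\ip{u^r}{v^r}.
\]
Let $L^r_1(1,\ell)$ be the weight of a singleton of colour $1$ and state $s$ inside a block of colour $2$ and label $(r,+)$, and define $L^r_2(1,\ell)$ symmetrically. These weights are real. Since $p_j\alpha_j\Omega=\alpha_j\Omega$, they do not depend on the size of the outer block. For the same reason, the weights of two overlapping non-singleton blocks are the inner products of words in $Q_1,Q_2$ applied to the $u_\ell,v_\ell$.

Passing to the opposite convolution interchanges $1\leftrightarrow2$ and $u\leftrightarrow v$, and conjugates $\gamma_r$. We refer to this as \emph{symmetry}.

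Consider three pairwise overlapping blocks $a,b,c$. Let $[ab|c]$ be the weight when $a,b$ have colour $1$ and $c$ has colour $2$; define $[a|bc]$ likewise. Now give the blocks colours $a<b<c$ and use (\ref{comp}) in two ways. We obtain
\begin{equation}\label{assoc}
[ab|c]+(ab,c)=[a|bc]+(a,bc),
\end{equation}
where $(ab,c)$ is the term in which $a$ and $b$ are merged, and similarly for $(a,bc)$. The same identity holds for every order of $a,b,c$, and $[ab|c]=[ba|c]$. Below, $\ell=(s,\sigma)$, $z^+=z$ and $z^-=\bar z$.

\medskip\noindent\emph{First pattern.} Open $a,c$ as in $\zeta\in F_\ell$. Let $b$ be born with label $\ell'$. Read $k$ letters of $b$ and then $l$ letters of $a$. Let $a$ die, and close $b,c$ as in $\zeta'\in F_{\ell'}$. By Lemma \ref{rules}, $[a|bc]=[b|ac]=0$. The orders $a<b<c$ and $b<a<c$ give, respectively,
\begin{align}
[ab|c]&=\ip{\zeta'}{Q_1^ku_{\ell'}}\ip{u_\ell}{Q_1^lQ_2^{k+1}\zeta}
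-\delta_{\ell\ell'}\ip{u^s}{Q_1^lQ_2^kv^s}^\sigma\ip{\zeta'}{Q_1^{k+l+2}\zeta}\label{P1}\\
&=\ip{\zeta'}{Q_2^{l+1}Q_1^ku_{\ell'}}\ip{u_\ell}{Q_1^l\zeta}
-\delta_{\ell\ell'}\ip{v^s}{Q_2^lQ_1^ku^s}^\sigma\ip{\zeta'}{Q_1^{k+l+2}\zeta}.\label{P2}
\end{align}
In the subtracted terms $a$ and $b$ cross inside the merged block. By Lemma \ref{rules}(a),(c), both must then have its label.

\begin{lemma}\label{lambda}
There is $\lambda_r\in\real$ such that, for all $k\ge0$ and all $\ell$,
\begin{equation}\label{lam}
Q_2Q_1^ku_\ell=\lambda_r^{k+1}Q_1^ku_\ell,\qquad Q_1Q_2^kv_\ell=\lambda_r^{k+1}Q_2^kv_\ell .
\end{equation}
If $Q_1u_\ell\ne0$, then $\gamma_s$ is real. With $\lambda_r=0$ for inert $r$, the parameters determine the convolution.
\end{lemma}

\begin{proof}
Compare (\ref{P1}) and (\ref{P2}) for $k=l=0$ and $\ell'=\ell$. On $F_\ell$ we get
\[
|u_\ell\rangle\langle Q_2u_\ell|-|Q_2u_\ell\rangle\langle u_\ell|=(\gamma_s-\bar\gamma_s)^\sigma Q_1^2 .
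\]
The left side has finite rank and trace zero, while $Q_1^2\ge0$. Hence both sides vanish. Together with the case $\ell'\ne\ell$, this gives $Q_2u_\ell=\lambda u_\ell$ for a single real $\lambda$. By symmetry, $Q_1v_\ell=\lambda'v_\ell$.

Next let $b,a,c$ be born in this order, with labels $(r,+),\ell,\ell'$, and let them die in the order $a,c,b$. Both square brackets in (\ref{assoc}) vanish, so
\[
\|u_\ell\|^2\ip{v_{\ell'}}{Q_1v_{\ell'}}=\|v_{\ell'}\|^2\ip{u_\ell}{Q_2u_\ell}.
\]
We can therefore take $\lambda=\lambda'=\lambda_r$. For $l=0$ and any $k$, the subtracted terms in (\ref{P1}) and (\ref{P2}) now differ by a multiple of $(\gamma_s-\bar\gamma_s)Q_1^{k+2}=0$. Comparing the first terms gives (\ref{lam}).

By (\ref{lam}), every two-block weight is determined by the $L^r_j$ and by $\ip{Q_1^ku^r}{Q_2^lv^r}=\lambda_r^{l(k+1)+k}\gamma_r$. Lemma \ref{unique} completes the proof.
\end{proof}

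\noindent\emph{Second pattern.} Open $a,c$ as in $\zeta\in F_\ell$. Read a whole block $b$ of size $n$ and label $\ell'$, and close $a,c$ as in $\zeta'\in F_\ell$. If $n=2$, we allow $l$ letters of $a$ between the two letters of $b$; otherwise $l=0$. Now $[b|ac]=[ac|b]=0$. The orders $b<a<c$ and $a<c<b$ give
\begin{align}
[ab|c]&=\lambda_r^lL^r_1(n,\ell')\ip{\zeta'}{Q_1^l\zeta}-\lambda_s^lL^s_1(n,\sigma\ell')\ip{\zeta'}{Q_1^{n+l}\zeta},\label{P3}\\
[a|bc]&=\lambda_r^lL^r_2(n,\ell')\ip{\zeta'}{Q_1^l\zeta}-L^r_2(n,\ell')\ip{\zeta'}{Q_2Q_1^lQ_2^{n-1}\zeta}.\notag
\end{align}
For the order $a<b<c$, the merged terms are
\[
(ab,c)=\lambda_s^lL^s_2(n,\sigma\ell')\ip{\zeta'}{Q_1^{n+l}\zeta},\qquad
(a,bc)=L^r_1(n,\ell')\ip{\zeta'}{Q_2Q_1^lQ_2^{n-1}\zeta}.
\]
Hence (\ref{assoc}) becomes
\begin{equation}\label{P4}
\lambda_r^lD^r(n,\ell')Q_1^l=\lambda_s^lD^s(n,\sigma\ell')Q_1^{n+l}+D^r(n,\ell')Q_2Q_1^lQ_2^{n-1}\quad\text{on }F_\ell .
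\end{equation}

\section{Necessity of the conditions}\label{nec}

Add to colour $1$ a second set $\alpha'_\ell,p'$ of test variables on new basis vectors. We omit the colour index $1$, and write $u'_\ell$ for the vectors made with $\alpha'_\ell$. Formula (\ref{P3}) computes inner products among the vectors obtained from $\alpha'_{\ell'}\zeta$ by powers of $p$, or by powers of $p'$. Formula (\ref{P1}) pairs $(p')^k\alpha'_{\ell'}\zeta$ with the vectors in which the primed and unprimed variables are interchanged.

Call $\ell=(s,\sigma)$ \emph{active} for $r$ if $Q_1u_\ell\ne0$ or $Q_2v_\ell\ne0$. By symmetry, it is enough to argue with $u_\ell$.

\medskip\noindent\textit{Step (1): if $\ell$ is active, then $\lambda_r\in\{0,\pm1\}$, and $s$ is inert or $\lambda_s=\lambda_r$.}
By (\ref{lam}), the vectors $u_\ell$ and $Q_1^2u_\ell$ have $Q_2$-eigenvalues $\lambda_r$ and $\lambda_r^3$. They are not orthogonal, so $\lambda_r^3=\lambda_r$. Equation (\ref{P4}) with $n=2$ and $l=0,1$ gives
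\begin{align}
(1-\lambda_r^2)D^r(2,\ell')u_\ell&=D^s(2,\sigma\ell')Q_1^2u_\ell,\label{n2}\\
\lambda_r(1-\lambda_r^2)D^r(2,\ell')Q_1u_\ell&=\lambda_sD^s(2,\sigma\ell')Q_1^3u_\ell.\notag
\end{align}
Thus $(\lambda_r-\lambda_s)D^s(2,\cdot)=0$. Moreover, (\ref{P3}) gives
\[
\|p\alpha'_{\ell'}u_\ell-\lambda_r\alpha'_{\ell'}Q_1u_\ell\|^2=-(\lambda_r-\lambda_s)^2L^s_1(2,\sigma\ell')\|Q_1^2u_\ell\|^2 .
\]
If $\lambda_s\ne\lambda_r$, it follows that $m^s_1=m^s_2=0$.

\medskip\noindent\textit{Step (2): if $\lambda_r=0$, then $r$ is of kind {\rm(F)}.}
Condition (F1) follows from Step (1) and Lemma \ref{lambda}. Since $Q_2=0$ on $F_\ell$, equation (\ref{P4}) with $l=0$ is (F2).

For polynomials $h_1,h_2$ put $\Psi=h_2(p')\alpha'_{\ell'}h_1(Q_1)u_\ell$. By (\ref{P3}),
\[
\|\Psi\|^2=\int|h_1(q)|^2\,N^r_{(q,\ell)}(|h_2|^2;\ell')\,m^r_1(dq,\ell),
\]
where $N(h;\ell')$ is the integral of $h$ over the label $\ell'$ against the measure part of $N$. For $\ell'=\ell$, let $\Psi'$ be the same vector with primed and unprimed variables interchanged. It has the same norm. In (\ref{P1}) only the subtracted term with $k=l=0$ survives, so
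\[
|\ip{\Psi'}{\Psi}|=|\gamma_s||h_2(0)|^2\int q^2|h_1(q)|^2m^r_1(dq,\ell).
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{ineq}
\int|h_1(q)|^2\Big(N^r_{(q,\ell)}(|h_2|^2;\ell')-\delta_{\ell\ell'}|\gamma_s|q^2|h_2(0)|^2\Big)m^r_1(dq,\ell)\ge0.
\end{equation}

If $s$ is inert, (F3) is trivial. Otherwise take $h_2=1$ and sum over $\ell'$. Using (F2), we get $\int|h_1|^2(|m^r_j|-q^2|m^s_j|)\,m^r_1(dq,\ell)\ge0$ for $j=1,2$. So the moments of $m^r_1(\cdot,\ell)$ grow at most geometrically, and its support is compact. By the Weierstrass theorem, the bracket in (\ref{ineq}) is nonnegative on this support. This is (F3).

Finally, suppose that $\gamma_r\ne0$. Then $r$ is not inert, so the measures on the label $(r,+)$ have compact support. By (\ref{lam}), $\gamma_r=\ip{h(Q_1)u^r}{h(Q_2)v^r}$ whenever $h(0)=1$. Hence $|\gamma_r|^2$ is at most the product of the masses of $m^r_1$ and $m^r_2$ at $(0,r,+)$. These masses are equal by (F2) at that type.

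\medskip\noindent\textit{Step (3): the case $\lambda=\lambda_r\ne0$.}
Put $t_n(\ell)=L^r_1(n,\ell)$. By (\ref{P3}) and (\ref{P1}),
\begin{equation}\label{CS}
\begin{split}
\|\alpha'_{\ell'}u_\ell\|^2&=t_2(\ell)t_2(\ell')-t_4(\ell)L^s_1(2,\sigma\ell'),\\
\ip{\alpha_\ell u'_{\ell'}}{\alpha'_{\ell'}u_\ell}&=\lambda t_2(\ell)t_2(\ell')-\delta_{\ell\ell'}\gamma_st_4(\ell).
\end{split}
\end{equation}

Suppose first that no label is active. The measures then lie on $\{q=0\}$, and $\lambda\gamma_r=\ip{Q_1u^r}{v^r}=0$. By symmetry, assume that some $u_\ell\ne0$. Then (\ref{CS}) gives $|\lambda|\le1$, and (\ref{P4}) gives $(1-\lambda^n)D^r(n,\cdot)=0$. So $r$ is of kind (G), (B) or (A).

Now let $\ell$ be active, so that $\lambda=\pm1$. By (\ref{n2}), $D^s(2,\cdot)=0$. By (\ref{P4}) with $n=1$,
\[
(1-\lambda)D^r(1,\cdot)u_\ell=D^s(1,\cdot)Q_1u_\ell .
\]
If $\lambda=-1$, then (\ref{lam}) gives $u_\ell\perp Q_1^ku_\ell$ for all odd $k$ and all labels. Thus $\theta^s_1=\theta^s_2$ in both cases. For $\lambda=-1$ we also get $\theta^r_1=\theta^r_2$, and the measures $m^r_j$ have vanishing odd moments.

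Suppose that $s$ is not inert, so that $\lambda_s=\lambda$. For $\ell'\ne\ell$, both vectors in (\ref{CS}) have squared norm at most $t_2(\ell)t_2(\ell')$, which is the modulus of their inner product. Hence $L^s_1(2,\sigma\ell')=0$. So $m^s_1$ and $m^s_2$ live on the label $(s,+)$, and $\|u^s\|^2=\|v^s\|^2=t>0$.

For $\ell'=\ell$, the Cauchy--Schwarz inequality in (\ref{CS}) gives $\lambda\gamma_s\ge t$. This forces $v^s=\lambda u^s$, and hence $Q_1u^s=\lambda u^s$. Then (\ref{lam}) with $k=1$ gives $\lambda=1$. We have shown that $s$ is of kind (T).

If $\gamma_r\ne0$, then $\ip{Q_1u^r}{v^r}=\lambda\gamma_r\ne0$. So $(r,+)$ is active, and $r$ itself is of kind (T). If $\gamma_r=0$, we have proved (A) for $\lambda=-1$. For $\lambda=1$ we have proved all of (B) except its last sentence.

\medskip\noindent\textit{Step (4): the multiplicities in {\rm(B)} are integers.}
Let $\lambda_r=1$, and let $s$ be of kind (T) with $\gamma_s=t$. Put $m=m^r_1(\cdot,\ell)$. Positivity of (\ref{P3}) for $n=2$, $l=0$ shows, as in Step (2), that $m$ has compact support.

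Take a two-point block $c$ of colour $2$ and label $(r,+)$. Inside it take blocks $a_1,\dots,a_n$ of colour $1$ and label $\ell$, which are born in this order and die in the reverse order. Let $a_i$ have $k_i+2$ points. We claim that the weight depends only on the $k_i$. Denote it by $G_n(w_1,\dots,w_n)$ with $w_i=q^{k_i}$. We also claim that $G_0=1$ and
\begin{equation}\label{rec}
\begin{split}
G_n(w_1,\dots,w_n)={}&G_{n-1}(w_1,\dots,w_{n-1})\int w_n\,dm\\
&-t\sum_{j<n}G_{n-1}(w_1,\dots,q^2w_jw_n,\dots,w_{n-1}).
\end{split}
\end{equation}

To prove both claims by induction, give $a_n$ a new colour $0$ and apply (\ref{comp}) twice. For the classes $\{0\},\{1,2\}$, Lemma \ref{rules}(b) forces $c,a_1,\dots,a_{n-1}$ to merge. Since $Q_2=1$ on $F_\ell$, we get the first term on the right of (\ref{rec}). For the classes $\{0,1\},\{2\}$, the same lemma forbids merging two of $a_1,\dots,a_{n-1}$. Either nothing merges, which gives $G_n$, or $a_n$ merges with one $a_j$, with internal weight $t$. This proves the claims.

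Extend $G_n$ multilinearly. For $w=|h|^2$, the number $G_n(w,\dots,w)$ is the squared norm of the vector obtained by opening $c,a_1,\dots,a_n$ with separate test variables and applying $h$ to each $a_i$. By approximation, $G_n(w,\dots,w)\ge0$ for all bounded Borel $w\ge0$. Take $w=1_E/(tq^2)$, with $E$ a Borel set away from $0$. Then (\ref{rec}) gives
\[
K(K-1)\cdots(K-n+1)\ge0\quad\text{for all }n,\qquad K=\int w\,dm .
\]
So $K$ is an integer for every $E$. Thus $m/(tq^2)$ is a sum of Dirac measures on $\real\setminus\{0\}$, which completes the proof of necessity.

\section{Constructions of the convolutions}\label{constr}

Fix parameters as in Theorem \ref{main}. We define each state $\varphi^r$ of the product of any number of colours. Its moments will be universal polynomials in the Boolean cumulants, so naturality is automatic. In every construction the means are unchanged, and second-order Boolean cumulants between different colours vanish. For associativity, we show that the product can be formed first within consecutive classes of colours and then across the classes.

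\subsection{Kind (F)}\label{free}

Let $Y_r$ be the set of types satisfying (F1)--(F3). Every positive measure $m'\le m^r_j$ is carried by $Y_r$. Indeed, on a non-inert label $m^r_j$ has compact support by (F2) and (F3), so the inequality is one of measures. On an inert label, $Y_r$ is the common zero set of polynomials which are null for $m^r_j$, and hence for $m'$.

By (F2), $D^r=0$ if $Y_r$ contains a type with $q=0$. In particular, $\gamma_r\ne0$ implies $D^r=0$. Applying this to $s$ and using (F2) again, we also have $D^r=0$ if $Y_r$ contains a type with $q\gamma_s\ne0$.

A \emph{chain} is a single block, or a partition obtained as follows. Take consecutive intervals of size at least $2$, and interchange the last point of each with the first point of the next. Each interchange is called an \emph{exchange}, and the gap between its two points is an \emph{exchange gap}. Every other gap of a chain lies under exactly one block.

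A diagram is \emph{admissible} if its connected components with respect to crossings are chains, each with a constant label. The components form a non-crossing partition. So every inner chain lies in a gap of a parent chain.

Put $\gamma^r_{ij}=\gamma_r,\ 0,\ \bar\gamma_r$ for $i<j$, $i=j$, $i>j$, respectively. Define the \emph{transition}
\[
M^r(i,y;j)=L^r_1\ \ (j<i),\qquad N^r_y\ \ (j=i),\qquad L^r_2\ \ (j>i).
\]
Non-admissible diagrams get weight zero. The weight of an admissible diagram is defined by the following rules.
\begin{itemize}
\item An outer chain must have label $(r,+)$ and has type $e_r=(1,r,+)$. It contributes $\gamma^r_{ij}$ for each exchange from colour $i$ to colour $j$.
\item An inner chain with $n\ge2$ points and label $(s,\sigma)$ has a variable type $(q,s,\sigma)$. It contributes $q^{n-2}$, and $-\gamma_s\delta_{ij}$ for each exchange. Its type is integrated against the measure part of $M^r(i,y;j)$. Here $j$ is the colour of its first block, $y$ is the type of its parent, and $i$ is the colour above its gap. In an exchange gap the transition is $L^r_1$.
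\item An inner singleton with label $\ell$ contributes the entry $(1,\ell)$ of its transition.
\end{itemize}
The integrations are performed from the inside out. Since $N^r_{e_r}=0$ and $\gamma^r_{ii}=0$, the marginals are correct. The two-block weights give the prescribed parameters.

\begin{lemma}
These weights define a state.
\end{lemma}

\begin{proof}
We build stacks of entries, each consisting of a colour and a type. The first entry is $(i,e_r)$. Suppose that entry $p$ is $(i,y)$ with $y=(q,s,\sigma)$. The next entry has any colour $j$, and its type is drawn from the measure part of $M^r(i,y;j)$.

This measure dominates $w\delta_{(0,s,\sigma)}$, where $w=|\gamma^r_{ij}|$ for $p=1$ and $w=|\gamma_s|q^2\delta_{ij}$ for $p\ge2$. We treat that part as a separate \emph{marked} atom. It suffices to prove positivity up to a fixed degree. So, by Carath\'eodory's theorem, we may replace the remainder by a finitely supported measure on $Y_r$ with the same moments up to that degree. We make the same choice for equal remainders.

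Consider $\comp\Omega\oplus\bigoplus H_{i_1}^{\ell_1}\otimes\cdots\otimes H_{i_p}^{\ell_p}$, summed over all stacks. Multiply the inner product of each summand by the masses of its atoms. For $x$ of colour $j$, let $\mathsf a^*(x)$ append an entry of colour $j$ in all possible ways, with the vector $\eta^\ell(x)$ of its label. Let $\mathsf a(x)$ be its adjoint.

On a stack with last entry $(i,y)$, $y=(q,\ell)$, let $\mathsf g(x)$ be the sum of $\delta_{ij}qx^\ell$, acting on the last factor, and the scalar $\sum_{s}\theta_s\varphi^s(x)$. Here $\theta$ is the first component of $M^r(i,y;j)$. Put $\mathsf g(x)\Omega=\varphi^r(x)\Omega$.

Let $J_p$ vanish unless entry $p+1$ is marked. In that case it interchanges the vectors and the colours of entries $p$ and $p+1$. It also multiplies by $\gamma^r_{ij}/|\gamma_r|$ if $p=1$, and by $-\gamma_s/|\gamma_s|$ if $p\ge2$. Transitions from a marked entry do not depend on its colour, and $\gamma_s$ is real by (F1). Hence $J_p$ is a self-adjoint contraction.

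A marked entry has $q=0$, so it is never followed by a marked entry. Therefore $J_pJ_{p+1}=J_{p+1}J_p=0$, all the $J_p$ commute, and $J=\prod_p(1+J_p)\ge0$. The operator $\mathsf g(x)$ commutes with $J$. For the form $\ip{\cdot}{J\,\cdot}$, the adjoint of $\mathsf a^*(x)$ is $\mathsf a(x)(1+J_*)$, where $J_*=J_{p-1}$ on stacks of height $p\ge2$ and $J_*=0$ otherwise. So
\[
\mathsf a^*(x)+\mathsf a(x)(1+J_*)+\mathsf g(x)
\]
is symmetric for a positive semidefinite form.

Expand a vacuum moment of these operators. An annihilation either closes the top block or, through $J_*$, closes the block below it. In the second case the top block is marked, so it has had no further letters, and it inherits the type of the closed block. This is an exchange. Its factor, mass times phase, is $\gamma^r_{ij}$ or $-\gamma_sq^2\delta_{ij}$. We obtain exactly the weights above.
\end{proof}

\begin{lemma}
These weights satisfy {\rm(\ref{comp})}.
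\end{lemma}

\begin{proof}
The weights are multiplicative over irreducible components. So only irreducible diagrams occur in the Boolean cumulants of a class. A block of $\rho$ with more than two points contributes only when $q\ne0$, and its state is then of kind (F) by (F1). Blocks with one or two points are blocks of $\pi$. Thus a nonzero term of (\ref{comp}) consists of an admissible $\rho$ and an irreducible admissible diagram inside each of its blocks.

Two blocks of $\rho$ can cross only through the last point of one and the first point of the other. Hence $\pi$ is admissible, and its chains are of two sorts. The inner chains of the internal diagrams we call \emph{absorbed}. The concatenations of internal outer chains along a chain of $\rho$ we call \emph{new}. An exchange is new if it comes from $\rho$, and absorbed otherwise.

Conversely, $\rho$ is recovered by merging across each absorbed exchange and merging each absorbed chain into the block above its gap. Every choice of new and absorbed occurs once, subject to four restrictions:
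\begin{itemize}
\item outer chains are new;
\item chains in the gap of a new exchange are new;
\item exchanges of an absorbed chain are absorbed;
\item only blocks of the same class are merged.
\end{itemize}

Let a block of $\rho$ have type $y=(q,s,\sigma)$, and put $g=(q,\sigma)$. To a chain of internal type $y'$ in this block we assign the type $gy'$. We sum over the choices from the innermost chains outward. The inductive claim is that the total contribution below a chain is given by our rules for its assigned type.

First consider exchanges. In an outer chain the total factor is $\gamma^r_{ij}$: the exchange is new if the classes differ, and absorbed if they agree. In a new inner chain the factor is $0$ if the classes differ. If they agree, it is $-\gamma_s+\gamma^s_{ij}=-\gamma_s\delta_{ij}$, since $\gamma_s$ is real. In an absorbed chain the factor has this form by definition.

Next consider a chain in a gap. If its class differs from that of the gap, it is new and already has the required transition. Otherwise it is either new, with transition $N^r_y$, or absorbed. An absorbed chain with $n$ points gains the factor $q^n$ and the orientation $\sigma$, so its transition is $gM^s(i,y';j)$. By (F2) and the definition of $N$,
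\[
N^r_y+gL^s_k=L^r_k\quad(k=1,2),\qquad N^r_y+gN^s_{y'}=N^r_{gy'} .
\]
So the two transitions add up to $M^r(i,gy';j)$. In the gap of an exchange with a nonzero factor we have $D^r=0$. The first identity then shows that the total transition is $L^r_1$, whether the exchange is new or absorbed. This completes the induction.
\end{proof}

\subsection{Kind (T)}

Write $\theta^r_j(x)=\sum_s\theta^r_{j,s}\varphi^s(x)$. Let $U^rx$ be the operator on $H^r$ with mean $0$, vector $\sqrt{\gamma_r}\,\eta^{(r,+)}(x)$ and gauge $x^{(r,+)}-\theta^r_1(x)$. Given the means of the variables, this transformation is invertible. We define $\varphi^r$ by requiring that the $U^rx$ of different colours be tensor independent. Positivity, the marginals and associativity follow from those of the tensor product. Here $u^r=v^r$ has squared norm $\gamma_r$ and is fixed by $Q_1$ and $Q_2$, and the other $u_\ell,v_\ell$ vanish. So the parameters are as prescribed.

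\subsection{Kinds (G), (B) and (A)}\label{env}

Put $\lambda=\lambda_r$. For each set $J$ of colours and each interval $I\subset J$, we shall construct the following objects: a pre-Hilbert space $E_{J,I}$ with a unit vector $\mathbf1$, a symmetric operator $Z$ fixing $\mathbf1$, and symmetric operators $W_{J,I}(x)$. We put $W_{J,I}(x)=0$ for colours outside $J$. They will have two properties.
\begin{itemize}
\item[(E1)] $W_{J,I}(x)\mathbf1=0$ if the colour of $x$ is in $I$.
\item[(E2)] For $i\in I$ there is a linear map $E_{I,i}\otimes E_{J,I}\to E_{J,i}$ which preserves the vacuum and the vacuum component. It intertwines $Z\otimes Z$ with $Z$, and $W_{I,i}(x)\otimes Z+1\otimes W_{J,I}(x)$ with $W_{J,i}(x)$.
\end{itemize}

The product is then realized on $\comp\Omega\oplus\bigoplus_{i\in J}H_i^{(r,+)}\otimes E_{J,i}$. A variable $x$ of colour $j$ has mean $\varphi^r(x)$ and vector $\eta^{(r,+)}(x)\otimes\mathbf1$. Its gauge on the $i$-th summand is
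\[
1\otimes W_{J,i}(x)+
\begin{cases}
\theta^r_1(x),&j<i,\\
\theta^r_1(x)+\big(x^{(r,+)}-\theta^r_1(x)\big)\otimes Z,&j=i,\\
\theta^r_2(x),&j>i.
\end{cases}
\]
This defines a state, and (E1) gives the marginals. Either $\theta^r_1=\theta^r_2$ or, in kind (B), $Z=1$. So (E2) intertwines the two-step construction with the one-step construction. Associativity follows, provided that $E_{J,I}$ can also be used when classes are regarded as single colours. We check this in each case.

\medskip\noindent\emph{Kind (G).} Let $K_j=\bigoplus_\ell H_j^\ell$, where the inner product on $H_j^\ell$ is multiplied by $m^r_1(\{(0,\ell)\})$. Put $f(x)=\bigoplus_\ell\eta^\ell(x)$ and $K_J=\bigoplus_{j\in J}K_j$. Since mixed second cumulants vanish, $K_I$ serves as the space of a class $I$.

Take the algebraic $\lambda$-Fock space over $K_J$ \cite{BS}, with $Z=\lambda^n$ on tensors of degree $n$. Let $\mathsf a$ and $\tilde{\mathsf a}$ be the left and right annihilation operators. Let $E_{J,I}$ be the joint kernel of the $\tilde{\mathsf a}(f)$ with $f\in K_I$. This is the space used in Lusztig's factorization \cite[Ch.~38]{Lu}. With $P_I$ the projection onto $K_I$, put
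\[
W_{J,I}(x)=\mathsf a(f)+\mathsf a^*(f)-\tilde{\mathsf a}^*(P_If)Z,\qquad f=f(x).
\]
Writing tensors as products, we have for homogeneous $w,w'$
\begin{align*}
\mathsf a(f)(ww')&=(\mathsf a(f)w)w'+(Zw)\,\mathsf a(f)w',\\
\tilde{\mathsf a}(f)(ww')&=w\,\tilde{\mathsf a}(f)w'+(\tilde{\mathsf a}(f)w)Zw'.
\end{align*}
The second rule, and the fact that $\mathsf a$ commutes with $\tilde{\mathsf a}$, show that $W_{J,I}(x)$ preserves $E_{J,I}$. The range of $\tilde{\mathsf a}^*(P_If)$ is orthogonal to $E_{J,I}$, so $W_{J,I}(x)$ is symmetric there. Property (E1) is immediate.

For (E2), take the map $w'\otimes w\mapsto ww'$. It lands in $E_{J,i}$ by the second rule. The intertwining follows from the first rule and the identity
\[
fww'-(Zw)(Zw')P_if=\big(fw-(Zw)P_If\big)w'+(Zw)\big((P_If)w'-(Zw')P_if\big).
\]

\medskip\noindent\emph{Kinds (B) and (A).} We first define functionals $\kappa^\ell$ of order $n\ge2$, for $\ell=(s,\sigma)$. If $s$ is inert with $\theta^s_1=\theta^s_2$, take $B^\ell$ with each gauge $x^\ell$ replaced by $x^\ell-\theta^s_1(x)$. If $s$ is of kind (T), take $\gamma_s^{-1}$ times the classical cumulants of the $U^sx$, in reversed order if $\sigma=-$. For the other states only $n=2$ is needed, and we take $\kappa^\ell=B^\ell$.

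In a product, each $\kappa^\ell$ vanishes on arguments of different colours. For inert $s$ this is because, by Section \ref{free}, the shifted gauges of different colours act on orthogonal summands. For $j=1,2$ put
\[
\Lambda_j(x)=0,\qquad\Lambda_j(x_n,\dots,x_1)=\sum_\ell L^r_j(n,\ell)\,\kappa^\ell(x_n,\dots,x_1)\quad(n\ge2),
\]
and define
\[
T_j\mu(x_n\cdots x_1)=\sum_\pi\varepsilon(\pi)\prod_{V\in\pi}\Lambda_j(x_V),
\]
summing over all partitions. In kind (B), $\varepsilon=1$. In kind (A) only even blocks contribute, and $\varepsilon(\pi)$ is the sign of the permutation listing the blocks one after another. Since mixed $\Lambda_j$ vanish, $T_j$ sends products to tensor products in kind (B), and to graded tensor products in kind (A).

We claim that $T_j\mu$ is a state. The part $\Lambda'$ of $\Lambda_j$ coming from $\{q=0\}$ and from inert states has the form of a Boolean cumulant on $\bigoplus_\ell L^2(m^r_j(\cdot,\ell))\otimes H^\ell$, with gauge $q\otimes(x^\ell-\theta^s_1(x))$. So there is a state with Boolean cumulants $\Lambda'/N$, and it is even in kind (A). The sums of $N$ tensor (respectively graded tensor) independent copies converge in moments to the functional with cumulants $\Lambda'$, which is therefore a state. In kind (B), each remaining atom $\gamma_sq^2\delta_{(q,s,\sigma)}$ adds an independent copy of $qU^sx$, conjugated if $\sigma=-$. Countably many atoms give a limit of states. This proves the claim.

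Let $E_{J,I}$ be the GNS space of the tensor (respectively graded tensor) product of the $T_1\mu_j$ with $j$ below $I$ and the $T_2\mu_j$ with $j$ above $I$. Let $W_{J,I}(x)$ be the GNS operator, or $0$ for colours in $I$. Let $Z$ be $1$ in kind (B) and the parity operator in kind (A). Then (E1) is trivial, and (E2) is the associativity and symmetry of these tensor products. Classes may be regarded as single colours because $T_j$ is multiplicative.

In all three kinds, $u_\ell=e\otimes W(\alpha_{1,\ell})\mathbf1$ lies in the second summand, while $v_\ell$ lies in the first. Hence $\gamma_r=0$ and $Q_2u_\ell=\lambda u_\ell$. The moments of $Q_1$ at $u_\ell$ and the singleton weights are those of $L^r_1$, and the same holds for $v_\ell$ and $L^r_2$. Together with Lemma \ref{lambda} and Section \ref{nec}, this proves Theorem \ref{main}.\qed

\section{Deformations of the free and monotone convolutions}\label{boz}

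Let $d=1$, so that a type is a pair $g=(q,\sigma)$. Let $T$ map laws of $k$ variables to laws of $k$ variables for every $k$, and commute with linear maps. Following \cite{KW,H1}, let $\mu\boxplus_T\nu$ be the first component of the c-free convolution of $(\mu,T\mu)$ and $(\nu,T\nu)$. Let $\mu\rhd_T\nu$ be that of $(\mu,\delta_0)$ and $(\nu,T\nu)$.

We recall the moment-cumulant formula of \cite{BLS}. The moments of $\mu$ are sums over non-crossing partitions, with the c-free cumulants $R(\mu,\nu)$ on outer blocks and the free cumulants $R(\nu)$ on inner blocks. Both kinds of cumulants are additive. For multilinear functionals $\kappa_n$, put $(L\kappa)_1=\theta\kappa_1$ and $(L\kappa)_n=\sum_\sigma L(n,\sigma)\kappa_n^\sigma$, where $\kappa_n^-$ has its arguments reversed.

\begin{theorem}
$(1)$ The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\boxplus_T$ is associative;
\item[\rm(ii)] $T(\mu\boxplus_T\nu)=T\mu\boxplus T\nu$ for all $\mu,\nu$;
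\item[\rm(iii)] $R(T\mu)=L\,R(\mu,T\mu)$ for all $\mu$, for a L\'evy datum $L=(\theta,m)$ with $m\ge gm$ for $m$-almost every $g$.
\end{itemize}
Each such $L$ arises from exactly one $T$.

$(2)$ The operation $\rhd_T$ is associative if and only if $B(T\mu)=L\,B(\mu)$ for all $\mu$, where $L$ has the following form. The measure $m$ is a nonnegative multiple of the counting measure of a subgroup of $\{\pm1\}\times\{\pm\}$, and $\theta=0$ if $m$ charges $\{q=-1\}$.
\end{theorem}

\begin{proof}
(1) The implication (iii)$\Rightarrow$(ii) follows from the additivity of cumulants, since the equation in (iii) determines $T\mu$ recursively. The implication (ii)$\Rightarrow$(i) follows from the associativity of the c-free convolution.

Assume (i). The law of the test variable $p$ is $\delta_0$, and that of $\alpha$ is invariant under $\alpha\mapsto-\alpha$. By naturality, both have mean zero after applying $T$. The moment-cumulant formula then gives $\lambda=\gamma=0$. By commutativity $L_1=L_2=L$, and Theorem \ref{main} gives $m\ge gm$. The same formula gives
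\begin{equation}\label{recover}
T\mu(w)=\varphi(\alpha_2^*w\alpha_2)
\end{equation}
for words $w$ of colour $1$. So the convolution determines $T$.

It remains to start from such an $L$ and identify its convolution. Define $\kappa(\mu)$ by writing the moments of $\mu$ as sums over non-crossing partitions, with $\kappa$ on outer blocks and $L\kappa$ on inner blocks. The coefficients in this formula are the weights of Section \ref{free} when all blocks have distinct colours. Apply (\ref{comp}) to such colourings with two classes. It says that the product of $\mu$ and $\nu$ is given by the same formula with $\kappa(\mu)\oplus\kappa(\nu)$.

Define $T\mu$ by $R(T\mu)=L\kappa(\mu)$. Then $\kappa(\mu)=R(\mu,T\mu)$, and the convolution is $\boxplus_T$. By (\ref{recover}), $T\mu$ is a state.

(2) If $\rhd_T$ is associative, we find in the same way that $\lambda=\gamma=0$ and $L_1=0$. For $L=L_2$, the conditions (F) reduce to $gL=L$ on the support of $m$. Comparing masses gives $q^2=1$ there, and invariance gives the stated form.

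For such an $L$ we have $N_g=0$. So the only inner blocks are blocks of colour $2$ lying directly inside outer blocks of colour $1$, with weights $L(n,\sigma)$. This is the c-free product of $(\mu,\delta_0)$ and $(\nu,T\nu)$ with $B(T\nu)=L\,B(\nu)$. The analogue of (\ref{recover}) shows that $T\nu$ is a state and that the convolution determines it.
\end{proof}

The equivalence of (i) and (ii) answers, for this class of maps, a question raised in \cite{H1}.

In one variable, the maps in (1) preserve compact support. Indeed, $m\ge gm$ forces $|q|\le1$, so the operators of Section \ref{free} are uniformly bounded. These maps therefore solve Bo\.zejko's original equation for compactly supported probability measures. Write $m=q^2f+b\delta_0$, with $f$ on the positive orientation. The condition says that the L\'evy measure $f$ dominates its dilation by each point of its own support. This is decomposability in the sense of Urbanik \cite{U}.

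\begin{example}
(1) Let $0<q<1$, $f=\sum_{k\ge0}\delta_{q^k}$ and $\theta=1/(1-q)$. Then $R_n(T\mu)=R_n(\mu,T\mu)/(1-q^n)$. Let $D_q$ denote dilation, and put $\nu=T\mu$. Using $H_\mu(z)=z-\sum_n R_n(\mu,\nu)H_\nu(z)^{1-n}$, we get $H_\nu=H_{D_q\nu}\circ H_\mu$. So $T\mu$ is the solution of $\nu=D_q\nu\rhd\mu$.

(2) Let $f=dq/q$ on $(0,1]$ and $\theta=1$. Then $R_n(T\mu)=R_n(\mu,T\mu)/n$, which reads $H_\nu'/H_\nu=1/H_\mu$. So $T$ is the Markov--Krein transform \cite{K}, and the image of the compactly supported probability measures under it is closed under free convolution. Relations of this transform with infinitesimal and conditional freeness were found in \cite{FH,ACG}.
\end{example}

\section{Remarks and discussions}\label{rem}

The necessity proof uses non-commuting test variables, so it needs the convolution to be defined for any number of variables. We make no claim about operations defined only on probability measures on $\real$, such as the high temperature convolution \cite{Me}. For the same reason, Section \ref{boz} gives all solutions of Bo\.zejko's equation which extend to joint distributions compatibly with linear maps. It does not classify arbitrary maps in one variable. Operator-valued and multi-faced convolutions are also not treated here.

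\end{document}
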